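\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{Nowhere-zero modulo $7$-flows on signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchet's $6$-flow conjecture predicts that every flow-admissible signed graph has a nowhere-zero $\Z_k$-flow for each $k\ge 6$. For signed graphs, a modulo flow need not lift to an integer flow, so the statement for one modulus does not automatically give the next. The prediction is known for $k=6$ and, by the recent $8$-flow theorem, for $k\ge 8$. We settle the remaining case: every flow-admissible signed graph admits a nowhere-zero $\Z_7$-flow. The main tool is a rounding lemma for real-valued flows, in which every obstruction consists of disjoint unbalanced subgraphs bounded by nearly tight edge-cuts. The lemma also shows that every $4$-edge-connected, unbalanced, flow-admissible signed graph is $\Z_5$-connected.
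\end{abstract}

\section{Introduction}

An unsigned graph with a nowhere-zero $\Z_k$-flow has a nowhere-zero integer $k$-flow, and therefore a nowhere-zero $\Z_{k+1}$-flow. Thus Seymour's $6$-flow theorem \cite{Seymour} deals with all moduli $k\ge 6$ at once. On signed graphs the passage to integer flows fails, and the moduli have to be treated separately.

Bouchet \cite{Bouchet} conjectured in 1983 that every flow-admissible signed graph admits a nowhere-zero $6$-flow. The modular form of his conjecture asks for a nowhere-zero $\Z_k$-flow for every $k\ge 6$. The case $k=6$ was the main step towards the $11$-flow theorem. Call a $\Z_6$-flow \emph{balanced} if an even number of negative edges have odd values.

\begin{theorem}{\rm (DeVos, Li, Lu, Luo, Zhang and Zhang \cite{DeVos})}\label{TH: Z6}
Every flow-admissible signed graph admits a balanced nowhere-zero $\Z_6$-flow.
\end{theorem}

The integer bound $11$ was recently lowered to $9$ by Han, Li, Luo and Zhou \cite{nine}, and then to $8$. This gives all moduli $k\ge 8$.

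\begin{theorem}{\rm (\cite{eight})}\label{TH: 8}
Every flow-admissible signed graph admits a nowhere-zero $8$-flow.
\end{theorem}

Neither theorem covers $k=7$. That case is known for the classes in which Bouchet's conjecture has been verified, such as $4$-edge-connected signed graphs \cite{RZ}, signed graphs without long barbells \cite{LLSSZ}, and cyclically $5$-edge-connected cubic signed graphs \cite{Nurse}. To our knowledge it has been open even for $3$-edge-connected signed graphs, where Brewer Castano and Nurse \cite{BN} handled every abelian group of order at least $6$ except $\Z_7$. We prove it in general.

\begin{theorem}\label{TH: main}
Every flow-admissible signed graph admits a nowhere-zero $\Z_7$-flow.
\end{theorem}

\begin{corollary}
Every flow-admissible signed graph admits a nowhere-zero $\Z_k$-flow for every $k\ge 6$.
\end{corollary}

The corollary fails for $k=5$. A signed Petersen graph without long barbells has no nowhere-zero $5$-flow, and hence no nowhere-zero $\Z_5$-flow by \cite{LLSSZ}. Theorem~\ref{TH: main} does not yield an integer $7$-flow, and Bouchet's conjecture for integer flows remains open.

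Our starting point is an idea of Lu, Luo, Schubert, Steffen and Zhang \cite{LLSSZ}. They showed that a real-valued flow can be made integral outside a family of disjoint unbalanced circuits, and that parity excludes a family with one member. So rounding always succeeds when there is no long barbell. In Section~\ref{S: round} we give a quantitative version which allows long barbells, and apply it to a $\Z_6$-flow multiplied by $\frac76$. Only unbalanced subgraphs bounded by two or four edges of value $\pm1$ can then obstruct the rounding. The proof uses Tutte's factor theorem. Matching theory was also used by Nurse \cite{Nurse} to lift $\Z_6$-flows.

In Section~\ref{S: peel} we construct $\Z_6$-flows that avoid these obstructions. The construction refines that of Seymour \cite{Seymour}, in the signed form given in \cite{DeVos}. Section~\ref{S: proof} eliminates the $3$-edge-cuts that matter and proves Theorem~\ref{TH: main}.

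\section{Notations and Terminology}

Graphs may have loops and parallel edges. For $X\subseteq V(G)$, let $X^c=V(G)\setminus X$, let $\delta(X)$ be the set of edges between $X$ and $X^c$, and put $d(X)=|\delta(X)|$. The set $X$ \emph{spans} each subgraph of $G[X]$, and we call $X$ connected, unbalanced, and so on, when $G[X]$ is.

In a signed graph each edge is positive or negative; we omit the signature from the notation. A circuit is \emph{balanced} if it has an even number of negative edges, and a signed graph is balanced if all its circuits are. \emph{Switching} at a vertex changes the signs of the non-loop edges at it, and does not affect the existence of flows. A balanced subgraph can be made all-positive by switching. A \emph{digon} is a circuit of length two. A \emph{theta} is the union of three internally disjoint paths with the same two ends. An unbalanced theta has exactly one balanced circuit. In a $2$-connected unbalanced graph, every vertex lies on an unbalanced circuit.

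An \emph{orientation} gives each half-edge $h$ a sign $\tau(h)$, the two halves of an edge having equal signs exactly when the edge is negative. The \emph{boundary} of a function $f$ on the edges is $\partial f(v)=\sum_h\tau(h)f(e_h)$, summed over the half-edges at $v$, where $e_h$ is the edge containing $h$. The term $\tau(h)f(e_h)$ is the \emph{outflow} from $v$ along $h$. A \emph{flow} is a function with zero boundary. A signed graph is \emph{flow-admissible} if it has a nowhere-zero integer flow. In Section~\ref{S: round} we also allow \emph{legs}, which are edges with only one half-edge.

\begin{proposition}{\rm (Bouchet \cite{Bouchet})}\label{PR: adm}
A connected signed graph fails to be flow-admissible exactly when it can be switched to have one negative edge, or deleting some bridge leaves a balanced component. In a flow-admissible signed graph, every edge has value $\pm1$ or $\pm2$ in some integer flow.
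\end{proposition}

We use the following form of Menger's theorem.

\begin{observation}\label{OB: fan}
In a $2$-connected graph, let $A_1,A_2$ be disjoint vertex sets and let $v\notin A_1\cup A_2$. Suppose that $v$ can reach each $A_i$ while avoiding the other. Then there are paths from $v$ to $A_1$ and to $A_2$ which share only $v$ and have no inner vertex in $A_1\cup A_2$.
\end{observation}

\begin{lemma}\label{LE: three}
Let $z,x_1,x_2,x_3$ be distinct vertices of degree two in a $2$-connected subcubic graph. Then some circuit contains $z$ and two of the $x_i$, or there are two disjoint circuits, one containing $z$ and the other containing two of the $x_i$.
\end{lemma}

\begin{proof}
Suppose the first outcome fails. Join $x_2$ by two paths to a circuit through $z$ and $x_1$. This must give a theta whose three paths contain $z$, $x_1$ and $x_2$, respectively. The theta avoids $x_3$, so we can add an ear through $x_3$.

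If the ends of the ear are on different paths, we obtain a subdivided $K_4$ with the four given vertices on four different edges, two of them opposite. Each of these four edges lies on a circuit with two of the others, a contradiction. Hence both ends are on one path, and they lie on opposite sides of its given vertex. The ear forms a circuit with a part of this path, and the other two paths form a circuit disjoint from it.
\end{proof}

\section{Real-valued flows and modulo flows}\label{S: round}

\subsection{Rounding}

\begin{theorem}{\rm (Tutte \cite{Tutte})}\label{TH: Tutte}
Let $g$ be an integer function on the vertices of an unsigned graph, with even sum. If no spanning subgraph has degree function $g$, then there are disjoint vertex sets $S,T$ such that
$$g(S)+\sum_{v\in T}(\deg v-g(v))-e(S,T)\le q-2.$$
Here $e(S,T)$ counts the edges between $S$ and $T$, and $q$ counts the components $C$ left after deleting $S\cup T$ for which $g(C)+e(C,T)$ is odd.
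\end{theorem}

Let $H$ be an oriented signed graph, possibly with legs. Let $l<u$ be integer functions on $E(H)$, let $x$ be a real function with $l\le x\le u$, and let $b:V(H)\to\Z$. Put
$$s(e)=\min\{x(e)-l(e),\,u(e)-x(e)\},\qquad \err(v)=|\partial x(v)-b(v)|,$$
and extend both functions additively to sets.

\begin{lemma}\label{LE: round}
Assume that $H$ has a leg or that $b(V(H))$ is even. Suppose that no integer function $f$ satisfies $l\le f\le u$ and $\partial f=b$. Then there are disjoint connected unbalanced sets $X_1,\dots,X_q$, incident with no leg, such that $s(\delta(X_i))<1$ for all $i$ and
$$\sum_{i=1}^q\bigl(1-s(\delta(X_i))\bigr)+\err\Bigl(V(H)\setminus\bigcup_i X_i\Bigr)\ \ge\ \begin{cases}2&\text{if $H$ has no leg,}\\ 1&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
We translate the problem into a factor problem. Subtract $l$, and replace each edge $e$ by $u(e)-l(e)$ parallel copies that share $x(e)-l(e)$ equally. For a copy of value $t\in[0,1]$, give a half-edge $h$ the weight $t$ if $\tau(h)=1$, and the weight $1-t$ otherwise. A negative copy becomes an unsigned edge with the common weight of its halves. A positive copy is subdivided by a vertex of demand $1$, and its halves become edges.

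If there are legs, attach all their copies to one new vertex $o$ with very many loops. Choose the integer demand of $o$, and loop weights close to $\frac12$, so that the total demand is even and the weighted degree of $o$ equals its demand. If there are no legs, the total demand has the parity of $b(V(H))$.

We obtain an unsigned graph with integer demands $g$ and weights $y$ in $[0,1]$. Weighted degree and demand differ by $\err(v)$ at an old vertex $v$, and agree at new vertices. There is no $g$-factor, so take $S,T$ from Theorem~\ref{TH: Tutte}. For a component $C$ counted there, let $a(C)$ be the sum of $y$ over the edges from $C$ to $S$ plus the sum of $1-y$ over the edges from $C$ to $T$. Expressing the demands by weighted degrees gives
$$\sum_C(1-a(C))+\err(S\cup T)\ge 2.$$
The same computation shows $o\notin S\cup T$, since its loops would make the left side of Tutte's inequality too large.

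If $C$ is bipartite, compare the demands of its two colour classes. As $g(C)+e(C,T)$ is odd, we get $a(C)+\err(C)\ge1$. The component of $o$ contributes at most $1$. For any other $C$, the old vertices of $C$ form a connected unbalanced set $X$ incident with no leg. Each copy of an edge of $\delta(X)$ contributes at least $\min\{t,1-t\}$ to $a(C)$, so $a(C)\ge s(\delta(X))$. We keep those sets $X$ for which $s(\delta(X))<1$.
\end{proof}

Given nonzero values $\varphi(e)\in\Z_6$, we may reverse edges so that $\varphi(e)\in\{1,2,3\}$. We then use the \emph{standard data}
$$x=\tfrac76\varphi,\qquad l=1,\qquad u=2\varphi .$$
Here $s(e)=\frac16$ if $\varphi(e)=1$, and $s(e)>1$ otherwise. A set $X$ is \emph{light} if it is connected, unbalanced and incident with no leg, $d(X)\in\{2,4\}$, and all edges of $\delta(X)$ have value $\pm1$.

\begin{lemma}\label{LE: 6 to 7}
Let $\varphi:E(H)\to\{1,2,3\}$ be a $\Z_6$-flow of a connected signed graph $H$, and suppose there is no $\Z_7$-flow $f$ with $1\le f\le2\varphi$.
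\begin{itemize}
\item[(1)] If $H$ has no leg and $\varphi$ is balanced, then there are disjoint light sets $X_i$ with $\sum_i(1-d(X_i)/6)\ge2$.
\item[(2)] If $H$ has a leg, then there are two disjoint light sets.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LE: round} to the standard data and $b=\partial x$, whose values are multiples of $7$. In (1), $\frac12\sum_v\partial\varphi(v)$ is a signed sum of the values of the negative edges, so $b(V(H))$ is even. The cut around a set without legs has an even number of odd values. Finally, $V(H)$ itself cannot be one of the sets $X_i$.
\end{proof}

\subsection{Finding real-valued flows}

The next lemma combines the scaling of Forster \cite{Forster} with an extremal choice in the spirit of Bang \cite{Bang}. For unsigned graphs, bounds of this kind were obtained by Jafari \cite{Jafari} and Naserasr \cite{Naserasr}. We include a proof for completeness.

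\begin{lemma}\label{LE: lattice}
Let $A$ be an integer matrix of full row rank whose columns $a_e$ generate the lattice $\Lambda$. Let $w$ be a convex combination of incidence vectors of column bases. For every real vector $y$ there is $h$ with $Ah\in y+\Lambda$ and $|h_e|\le w_e/2$ for all $e$.
\end{lemma}

\begin{proof}
By compactness we may assume that every basis has a positive coefficient in $w$. Then the function $\log\sum_B\det(A_B)^2\exp(\sum_{e\in B}t_e)-w\cdot t$ has a minimum. At a minimizer put $c_e=\exp(t_e)$ and $L=\sum_ec_ea_ea_e^T$. By the Cauchy--Binet formula, the vanishing of the gradient means $c_ea_e^TL^{-1}a_e=w_e$. Choose $b\in y+\Lambda$ minimizing $b^TL^{-1}b$. Comparison with $b\pm a_e$ gives $|a_e^TL^{-1}b|\le\frac12a_e^TL^{-1}a_e$. Take $h_e=c_ea_e^TL^{-1}b$.
\end{proof}

As a first application, which is not needed later, we treat the group $\Z_5$. It is the one group of order at least $4$ left out of the group connectivity theorem of Li, Luo, Ma and Zhang \cite{LLMZ}.

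\begin{theorem}
Let $H$ be a $4$-edge-connected, unbalanced, flow-admissible signed graph. Every $\beta:V(H)\to\Z_5$ is the boundary of a nowhere-zero function $E(H)\to\Z_5$.
\end{theorem}

\begin{proof}
Let $A$ be the matrix of $\partial$. The columns in $F\subseteq E(H)$ have rank $|V(H)|-k$, where $k$ counts the balanced components of $(V(H),F)$. The hypotheses give $|E(H)\setminus F|\ge2k$. By Edmonds' base packing theorem (see \cite{Schrijver}) there are two disjoint bases, so Lemma~\ref{LE: lattice} applies with $w\le\frac12$. Represent $\beta$ by integers with even sum. We obtain $x=\frac52+5h$ with values in $[\frac54,\frac{15}4]$ and $\partial x\in\beta+5\Lambda$. All vectors of $\Lambda$ have even sum. With $l=1$ and $u=4$, we have $s(\delta(X))\ge1$ for every nonempty proper set $X$. Lemma~\ref{LE: round} now gives the required function.
\end{proof}

\section{Modulo $6$-flows in a minimal counterexample}\label{S: peel}

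From now on $G$ is a connected counterexample to Theorem~\ref{TH: main} with $|E(G)|-|V(G)|$ minimum. We may assume that $G$ is cubic. Indeed, fix a nowhere-zero integer flow. Vertices of degree two can be suppressed. At a vertex of degree at least four, some two outflows have nonzero sum, and their half-edges can be moved to a new vertex joined to the old one. These operations preserve $|E(G)|-|V(G)|$ and the property of being a counterexample.

By Proposition~\ref{PR: adm}, the $\Z_7$-flows vanishing on a given edge form a proper subspace. Seven proper subspaces cannot cover a vector space over $\Z_7$, so $|V(G)|\ge6$.

\subsection{Balanced subgraphs and small cuts}

For a subgraph $B$ put $\df(B)=\sum_{v\in V(B)}(3-\deg_Bv)$. A tree on $n$ vertices has $\df=n+2$.

\begin{lemma}\label{LE: balanced}
Every balanced circuit of $G$ has length at least $7$. Every balanced subgraph $B$ containing a circuit has $\df(B)\ge5$.
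\end{lemma}

\begin{proof}
Call a connected all-positive subgraph containing a circuit \emph{reducible} if every $\Z_7$-valued function on its vertices with sum zero is the boundary of a nowhere-zero function on its edges. No switching of $G$ has such a subgraph: we could contract it, apply minimality, and extend the flow. A positive circuit of length at most $6$ is reducible, since each edge excludes only one of the seven solutions.

Suppose $\df(B)\le4$, and switch $B$ to be all-positive. It has $n\ge7$ vertices and at least $(3n-4)/2\ge\frac75(n-1)$ edges. Choose a subgraph $B_0$ with $n_0\ge2$ vertices and $m_0\ge\frac75(n_0-1)$ edges, with $n_0$ minimum. The constant vector $w=(n_0-1)/m_0\le\frac57$ has total $n_0-1$, and has sum at most $|U|-1$ on the edges inside each nonempty vertex set $U$. Hence it lies in the spanning tree polytope of $B_0$ (see \cite{Schrijver}).

Apply Lemma~\ref{LE: lattice} to the incidence matrix of $B_0$ with one row deleted. It shows that every prescribed boundary is attained modulo $7$ by a real function $\frac72+7h$ with values in $[1,6]$. By total unimodularity it is attained by an integer function with values in $[1,6]$. Thus $B_0$ is reducible, a contradiction.
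\end{proof}

\begin{lemma}\label{LE: 2-cut}
$G$ has no bridge and no loop, and every $2$-edge-cut has a digon as one side.
\end{lemma}

\begin{proof}
Suppose both sides of a bridge have more than one vertex. Replacing either side by a vertex with a negative loop gives a smaller flow-admissible graph. After scaling, flows of these two graphs combine to a nowhere-zero $\Z_7$-flow of $G$. So one side of every bridge is a single vertex with a loop.

Let $Y$ be connected with $d(Y)=2$ and $|Y|\ge3$. Form $Y^*$ from $G[Y]$ by joining the two half-edges of $\delta(Y)$ at $Y$ into a new edge of either sign. We show that $Y^*$ is flow-admissible. Otherwise, for some edge $g$, the graph $Y^*-g$ has a balanced component. Let $B$ be this component without the new edge. If $g$ is not a bridge, then $V(B)=Y$ and $\df(B)\le4$. So $B$ is a forest by Lemma~\ref{LE: balanced}, and $|Y|\le2$. If $g$ is a bridge, then $\df(B)\le3$, so $B$ is one vertex incident with both edges of $\delta(Y)$. Then $g$ is a bridge of $G$, and again $|Y|=2$. Both cases are impossible.

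By minimality and scaling, both $(1,1)$ and $(1,-1)$ therefore occur as the outflows on $\delta(Y)$ of a nowhere-zero $\Z_7$-valued function with zero boundary on $Y$.

Suppose $w$ has a loop, necessarily negative, and let $v$ be its neighbour. Then $Y=V(G)\setminus\{v,w\}$ has at least four vertices, and is connected by the first paragraph. Choose the outflows on $\delta(Y)$ so that they do not cancel at $v$. The function then extends to $vw$ and to the loop, a contradiction. Hence $G$ has no loop and no bridge.

Both sides of a $2$-edge-cut are now connected. If each had at least three vertices, we could combine functions on the two sides.
\end{proof}

Let $T$ be the set of vertices on digons. The digons are disjoint and unbalanced. The two edges leaving a digon are its \emph{links}.

\subsection{Peelings}

A \emph{peeling} removes the vertices of $G$ in steps, and declares some edges \emph{odd}. All other edges are \emph{even}. At any moment, the vertices not yet removed induce the \emph{remainder}. A \emph{back edge} joins the remainder to a removed vertex, and its end in the remainder is \emph{exposed}. An \emph{ordinary step} removes one of the following from the remainder:
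\begin{itemize}
\item[(S1)] a vertex with at least two back edges;
\item[(S2)] an unbalanced circuit;
\item[(S3)] a balanced circuit with at least two exposed vertices.
\end{itemize}
The edges of a removed circuit are odd. Twice in Section~\ref{S: proof} we also use one \emph{special step}, whose odd edges form paths. Back edges are always even.

Between steps we may declare an edge $uv$ of the remainder to be a \emph{guard}, provided $u,v\notin T$ and each of $u,v$ has exactly one back edge. The third edges at $u$ and $v$ are its \emph{outer edges}. Guards must be pairwise vertex-disjoint.

\begin{lemma}\label{LE: step}
Let $Y$ be a nonempty subset of the remainder, joined to the rest of the remainder by $k$ edges. If $k\le1$, or if $k=2$ and $Y$ spans a circuit, then an ordinary step can be made inside $Y$.
\end{lemma}

\begin{proof}
Suppose not. We may assume that $Y$ is connected, with $t$ components in the sense of $2$-edge-connectivity. A one-vertex component has at least two edges to the rest of the remainder. Any other component is balanced and has at most one back edge, so it has at least four such edges by Lemma~\ref{LE: balanced}. But these numbers add up to $2(t-1)+k$.
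\end{proof}

From a completed peeling we build $\varphi=(\varphi_2,\varphi_3)$ with values in $\Z_2\times\Z_3\cong\Z_6$. Let $\varphi_2$ be $1$ exactly on the odd edges. We require $\varphi_3\ne0$ on all even edges. A guard is \emph{respected} if one of its outer edges is even or has $\varphi_3=0$. We assign $\varphi_3$ by going through the steps in reverse order. At each step we assign the edges inside it and its back edges; the edges to later steps already have values.

\begin{lemma}\label{LE: values}
At an ordinary step, this can be done so that $\partial\varphi_3=0$ at the removed vertices and the guards on a removed circuit are respected.
\end{lemma}

\begin{proof}
Every element of $\Z_3$ is a sum of two nonzero elements, which deals with (S1). For a circuit, give all chords the value $1$. Suppose it has no guard. If it is unbalanced, the equations on it are solvable for any values of the back edges. If it is balanced, they are solvable under one linear condition, which two back edges can meet.

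At a guard, any two values on the outer edges can be realized. Indeed, the two back edges are nonzero provided that the value of the guard itself avoids two elements of $\Z_3$. We can therefore \emph{sweep} along the circuit from any starting value: at a vertex outside the guards we solve for the next edge, giving a back edge the value $1$, and at a guard we give the next outer edge the value $0$. If the circuit has a guard, give one of its outer edges the value $0$, sweep around to the other, and finish at this guard.
\end{proof}

\subsection{Poles}

A \emph{region} is a set $R\subseteq V(G)\setminus T$ in which every subset $U$ spanning a circuit has $d(U)\ge4$. Fix a region $R$. A \emph{pole} is a set $U\subseteq R$ that spans a circuit and has $d(U)=4$.

Every nonempty subset of $R$ has $d\ge3$, with equality only for single vertices. It follows that a pole is $2$-connected. By Lemma~\ref{LE: balanced} it is unbalanced. The four edges of its cut leave it at four distinct vertices, its \emph{ports}. Two intersecting poles share at least two vertices, so their union is a pole by the submodularity of $d$. In particular, the maximal poles inside any given set are disjoint.

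\begin{definition}
A pole $U$ is \emph{settled} if some even edge of $\delta(U)$ has a removed end, or if $U$ contains a guard whose outer edges both lie in $\delta(U)$. It is \emph{fresh} if it lies in the remainder and has no exposed vertex. A partial peeling is \emph{tidy} if every pole is settled or fresh.
\end{definition}

A settled pole can be light only if it contains a guard that is not respected. An ordinary step that avoids all fresh poles preserves tidiness.

\begin{lemma}\label{LE: pole}
Let $U$ be a pole that lies in the remainder and meets no guard.
\begin{itemize}
\item[(1)] Given a port $b$, we can remove $b$ and settle all poles contained in $U$, using only ordinary steps and guards inside $U$.
\item[(2)] Given two ports $a,a'$ and a sign, $G[U]$ has an $a$--$a'$ path $P$ of that sign with the following property. Suppose a step removes exactly $V(P)$ from $U$, and its odd edges at $U$ are those of $P$ and the edges of $\delta(U)$ at $a,a'$. Then further ordinary steps and guards inside $U$ settle all poles contained in $U$.
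\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|U|$. We shall contract disjoint smaller poles to \emph{marked} vertices of degree four. A circuit of the contracted graph is \emph{good} if it has a marked vertex or is unbalanced. By (2) for the smaller poles, a good circuit expands to an unbalanced circuit, and after its removal we can settle all poles inside its marked vertices.

If the graph before contraction is $2$-connected and unbalanced, then every unmarked vertex lies on a good circuit. Indeed, all cut-vertices are marked, so the block of the given vertex contains a marked vertex or is the whole graph.

For (1), contract the maximal poles in $U-b$ and remove a good circuit through $b$. Then apply (1) to the contracted poles not on this circuit. The edge of $\delta(U)$ at $b$ is even, so it settles every pole in $U$ that contains $b$.

For (2), let $b,b'$ be the other ports. Add a vertex $z$ adjacent to $a$ and $a'$, with signs such that the paths of the required sign form unbalanced circuits with $z$. Contract the maximal poles in $U\setminus\{b,b'\}$, and call the result $\Gamma$.

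\begin{claim}\label{CL: block}
If $b$ and $b'$ are not adjacent, then $\Gamma$ has a good circuit $C$ through $z$ such that one of the following holds.
\begin{itemize}
\item[(a)] $C$ contains $b$ or $b'$.
\item[(b)] The component of $\Gamma-V(C)$ containing $b$ avoids $b'$ and has no marked neighbour on $C$.
\item[(c)] Some set of vertices of $\Gamma-V(C)$ corresponds to a pole $K$ containing $b$ and $b'$.
\end{itemize}
\end{claim}

\noindent\emph{Proof of Claim~\ref{CL: block}.}
Suppose not, and let $C$ be a good circuit through $z$. A subset of $U$ that contains $b,b'$ and has $d=4$ is a pole, since a forest with $d=4$ is a single edge.

Suppose $\Gamma$ has a cut-vertex $h$. The component $K$ of $\Gamma-h$ avoiding $z$ has two edges to $h$, so it contains $b$ or $b'$. If it contained only one of them, it would be a single vertex, and together with the pole $h$ it would have $d=3$. So (c) holds. Hence $\Gamma$ is $2$-connected.

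An ear of $C$ forms a circuit with the arc of $C$ containing $z$. If the ear passes through $b$ or $b'$, this circuit is not good, by (a). In particular such an ear has no marked vertex, even at its ends. Let $D$ be the component of $\Gamma-V(C)$ containing $b$. By Observation~\ref{OB: fan}, $D$ has no marked neighbour on $C$. Thus $b'\in D$, by (b).

Give capacity one to all edges and to the marked vertices of $D$. A cut of capacity at most two between $\{b,b'\}$ and $C$ must lie on any given ear through $b$. It therefore consists of two edges, and gives (c). So there are three paths from $\{b,b'\}$ to $C$ sharing no edge and no marked vertex. Since $b,b'$ have degree two and the other unmarked vertices have degree at most three, we may assume by symmetry that two of them form an ear $E$ through $b$, and that the third starts at $b'$ and avoids $E$.

Apply Observation~\ref{OB: fan} to $b'$, the circuit $C$ and the interior of $E$. We obtain three internally disjoint paths from an inner vertex of $E$ to three distinct vertices of $C$, one through $b$ and another through $b'$. Any two of them form an ear through $b$ or $b'$. The three corresponding circuits through $z$ are therefore balanced and unmarked. But their symmetric difference is $C$, so $C$ is not good. This proves the claim.

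\medskip
Take $C$ from the claim, or any good circuit through $z$ if $b,b'$ are adjacent. Let $P$ be the expansion of $C-z$. After $P$ is removed, settle the poles inside the marked vertices of $C$. In case (c), apply (1) to $K$ and $b$. Next apply (1) to all contracted poles that are still untouched. All poles in $U\setminus\{b,b'\}$ are now settled. Moreover, if $b,b'$ are not adjacent, they are no longer joined by a path of the remainder inside $U$.

Make ordinary steps inside $U$ as long as possible. By Lemma~\ref{LE: step} and (S1), what is left of $U$ is empty or is a $b$--$b'$ path. If it is empty, the edges of $\delta(U)$ at $b$ and $b'$ are even and have removed ends. Otherwise it is the single edge $bb'$, which we declare to be a guard. A pole in $U$ that contains one end of this edge contains both, because it is $2$-connected. In either case all poles in $U$ meeting $\{b,b'\}$ are settled.
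\end{proof}

We call the operation in (1) \emph{opening} $U$. Opening a maximal fresh pole preserves tidiness. By Lemma~\ref{LE: step}, every tidy partial peeling can therefore be completed so that all poles are settled.

\section{Nowhere-zero $\Z_7$-flows}\label{S: proof}

\subsection{Cuts of size three}

\begin{lemma}\label{LE: 3-cut}
If $X\subseteq V(G)\setminus T$ spans a circuit and $d(X)\le3$, then $X^c$ does not span two disjoint unbalanced circuits.
\end{lemma}

\begin{proof}
Let $X$ be a minimal set violating the statement. By Lemma~\ref{LE: 2-cut}, $d(X)=3$. Every proper subset of $X$ is a region, and it follows that $X$ is $2$-connected. So the edges $e_1,e_2,e_3$ of $\delta(X)$ have distinct ends $v_1,v_2,v_3$ in $X$, which we call \emph{terminals}. We use the region $R=X\setminus\{v_1,v_2,v_3\}$, and show that $X$ can be replaced by a single vertex.

\medskip
\textbf{I.} \emph{After renumbering the terminals, there is a peeling that settles all poles and has one special step. This step removes $X^c$ and a $v_1$--$v_2$ path $P$ of $G[X]$, and its odd edges are $e_1,e_2$ and those of $P$. Moreover, either}
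\begin{itemize}
\item[(a)] \emph{two vertices of $P$ are exposed just before the special step; or}
\item[(b)] \emph{the special step is first, $v_3\in V(P)$, and all removed circuits are balanced.}
\end{itemize}

If there is a pole, open a maximal one, $W$. The components of $G[X\setminus W]$ have cuts of total size $7$, so there are at most two of them. Hence two terminals remain connected in $X$. If there is no pole, remove an unbalanced circuit of $G[X]$ that avoids some path of $G[X]$ between two terminals. If neither is possible, then any $v_1$--$v_2$ path through $v_3$ gives (b).

So we may assume that a circuit has been removed, the peeling is tidy, and $v_1,v_2$ are connected in the part of the remainder inside $X$. Continue inside $X$, by openings and ordinary steps, as long as these properties can be kept. Let $F$ be the component of that part containing $v_1,v_2$. Every maximal fresh pole in $F$ separates $v_1$ from $v_2$ in $F$, since otherwise we could open it.

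It suffices to find a path between two terminals that contains two exposed vertices and passes at most once through each maximal fresh pole. We then reroute it inside these poles by Lemma~\ref{LE: pole}(2), make the special step, and complete the peeling.

Suppose first that $F$ has no bridge. Each maximal fresh pole in $F$ then has two edges to the side of $v_1$ and two to the side of $v_2$. Every $v_1$--$v_2$ path uses exactly one edge from each pair. As $X\setminus V(F)$ spans a circuit, its cut has at least four edges, so $F$ has at least three exposed vertices. Add a vertex $z$ adjacent to $v_1,v_2$ and apply Lemma~\ref{LE: three}. The first outcome gives the path we want. The second gives a circuit through two exposed vertices that is disjoint from a $v_1$--$v_2$ path. This circuit avoids the fresh poles, since otherwise it would use both edges of a pair. So it could have been removed, a contradiction.

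Suppose next that $F$ has a bridge. The tree of its $2$-edge-connected components has at least two leaves; let $D$ be one. By Lemma~\ref{LE: step} and maximality, $D$ contains a terminal, and so it contains one or two. Since $D$ is a single vertex or has $d(D)\ge4$, it has an exposed vertex $x$. Contract the maximal fresh poles. We claim that $D$ then has a path from a terminal through $x$ to the end of its bridge. If not, Menger's theorem gives a contracted pole $W$ that cuts off from the terminals and the bridge a part of $D$ containing $x$. This part has at least two edges to $W$. Since $W$ separates $v_1$ from $v_2$, its other two edges are bridges of $F$. This is impossible, because $D$ is a leaf. Joining the paths found in two leaves proves \textbf{I}.

\medskip
Switch so that $P$ is all-positive, and let $\rho$ be the number of negative odd edges of $G[X]$. A \emph{solution} is a nowhere-zero $\Z_6$-valued function on the edges meeting $X$, with zero boundary on $X$ and with the odd edges of the peeling. Write $y_i$ for its outflow from $v_i$ along $e_i$.

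\medskip
\textbf{II.} \emph{There are signs $\eta_1,\eta_2,\eta_3$ with $\eta_1\eta_2=(-1)^\rho$ such that, for each
$$p\in\{(-3,1,2),\ (1,-3,2),\ (-1,-1,2)\},$$
some solution has $y_i=\eta_ip_i$ for all $i$. For the first triple all guards are respected, and for the others all but at most one.}

Fix the values at all steps after the special one, by Lemma~\ref{LE: values}. The earlier steps can be completed whatever we choose on $P$.

In case (b), $\rho$ is even. The residue of $y_1+y_2$ modulo $3$ is determined by the edges off $P$. Choose $\varphi_3(e_3)\ne0$ so that this residue is some $\eta=\pm1$. The three ways to complete $\varphi_3$ along $P$ give the three triples, with $\eta_1=\eta_2=\eta$.

In case (a), fix $\varphi_3(e_3)$ if it has no value yet. If $P$ has no guard, its two exposed vertices let us attain any residues of $y_1,y_2$ modulo $3$. Otherwise choose a guard on $P$. Sweeping towards it from both ends attains any two residues and respects all other guards. We can also respect this guard, by giving its outer edge on the side of $v_1$ the value $0$ and sweeping from there to $e_1$. The residue of $y_2$ is then still free. So in all cases some solution respects every guard and has exactly one of $y_1,y_2$ divisible by $3$. By symmetry assume it is $y_1$. This solution determines $\eta_2$ and $\eta_3$, and we put $\eta_1=(-1)^\rho\eta_2$.

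\medskip
\textbf{III.} \emph{For each triple $w$ in the following table, some nowhere-zero $\Z_7$-valued function on the edges meeting $X$ has zero boundary on $X$ and outflows $\eta_iw_i$.}
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
p&w&(|w_i-\frac76p_i|)_{i=1,2,3}&\text{sum }\Delta\\ \hline
(-3,1,2)&(-3,1,2)&(\frac12,\frac16,\frac13)&1\\
(-3,1,2)&(-4,1,3)&(\frac12,\frac16,\frac23)&\frac43\\
(-3,1,2)&(-4,2,2)&(\frac12,\frac56,\frac13)&\frac53\\
(1,-3,2)&(1,-3,2)&(\frac16,\frac12,\frac13)&1\\
(-1,-1,2)&(-1,-1,2)&(\frac16,\frac16,\frac13)&\frac23
\end{array}$$

Take the solution $\varphi$ for $p$, with values in $\{1,2,3\}$ on $G[X]$ and integer outflows $y_i=\eta_ip_i$. Apply Lemma~\ref{LE: round} to $H=G[X]$ with the standard data. Let $b(v)=\frac76\partial\varphi(v)$, where the boundary includes the edges $e_i$, and subtract $\eta_iw_i$ from $b(v_i)$. The errors at the terminals are those in the table, and all other errors vanish. Since $\eta_1\eta_2=(-1)^\rho$, we have $\frac12(y_1+y_2+y_3)\equiv\rho\pmod2$. Hence $\frac16\sum_{v\in X}\partial\varphi(v)$ is even. As $w_1+w_2+w_3=0$, the sum $b(X)$ is even too.

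If the rounding fails, we obtain disjoint sets $Y_j\subseteq X$ with
\begin{equation}\label{EQ: kappa}
\Delta+\sum_j\kappa(Y_j)\ge2,\qquad\text{where }\kappa(Y)=1-s(\delta_H(Y))-\err(Y).
\end{equation}
No $Y_j$ equals $X$, since the left side would then be $1$. So $d(Y_j)\ge4$ in $G$. Each edge of this cut contributes at least $\frac16$ to $s(\delta_H(Y_j))+\err(Y_j)$. Thus $\kappa(Y_j)\le\frac13$, and $\kappa(Y_j)\le0$ if $Y_j$ contains a terminal of error at least $\frac12$. If $v_3\in Y_j$, the other edges of the cut are odd and their number is even. So there are at least four of them, and again $\kappa(Y_j)\le0$. If $Y_j$ has no terminal, it is a light pole, and so it contains the guard that is not respected.

The number of positive terms $\kappa(Y_j)$ in the five rows is therefore at most $1,1,0,2,3$, respectively. In every row the left side of (\ref{EQ: kappa}) is at most $\frac53$. This proves \textbf{III}.

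\medskip
Contract $X$ to one vertex, and multiply the sign of the half-edge of $e_i$ at this vertex by $\eta_i$. The resulting signed graph is bridgeless and has two disjoint unbalanced circuits, so it is flow-admissible. By minimality it has a nowhere-zero $\Z_7$-flow. Up to scaling there are exactly five triples of nonzero elements of $\Z_7$ with sum zero. They are the five triples $w$: when scaled to have last entry $2$, their first entries are $4,2,3,1,6$. By \textbf{III} the flow extends to $G$, a contradiction.
\end{proof}

\subsection{Digons}

\begin{lemma}\label{LE: digon}
$G$ has at most one digon.
\end{lemma}

\begin{proof}
Suppose there are at least two. Then $R=V(G)\setminus T$ is a region by Lemma~\ref{LE: 3-cut}. Choose an even number of the digons, leaving out at most one. Contract the chosen digons and the maximal poles, obtaining a bridgeless graph $\Gamma$.

We can delete one edge at each contracted pole and keep $\Gamma$ connected. To see this, take any $k\ge1$ contracted poles, and contract all edges incident with none of them. If $c$ other vertices remain, there are at least $2k+c$ edges, so the cycle rank exceeds $k$. Thus the edges at these $k$ poles have rank at least $k$ in the bond matroid of $\Gamma$, and Rado's theorem on independent transversals applies (see \cite{Schrijver}).

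A spanning tree of the resulting subcubic graph has a subgraph whose vertices of odd degree are exactly the chosen digons. This subgraph consists of disjoint paths that pair up these digons. Expand the paths by Lemma~\ref{LE: pole}(2). Begin a peeling with a special step that removes the paths and the chosen digons, the edges of the paths being odd. Complete it so that all poles are settled.

Assign values by Lemma~\ref{LE: values}. At the special step give the remaining even edges the value $\varphi_3=1$, ignoring the edges of the chosen digons. Each path can be completed in three ways with zero boundary at its inner vertices. At least one of them has $\varphi_3\ne0$ on both end edges. After reversing edges, every chosen digon has links $e,e'$ with $\varphi(e)=1$ and $\varphi(e')=2$.

Replace each chosen digon by a vertex incident with $e,e'$ and a new leg $g$ of value $1$. Orient its half-edges so that its equation reads $f(e')=f(e)+f(g)$. Then $\varphi$ is a $\Z_6$-flow of the new graph. A light set avoids the new vertices and is not a pole, so it meets the digon that was left out. Two disjoint light sets cannot both meet this digon: both of its edges would have value $\pm1$, and one link would have value $0$.

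By Lemma~\ref{LE: 6 to 7}(2), there is a $\Z_7$-flow $f$ with $1\le f\le2\varphi$. At a new vertex, $(f(e),f(e'))$ is one of $(1,2),(1,3),(2,3),(2,4)$. Restoring the digon gives its edges the values $\pm\frac12(f(e)+f(e'))$ and $\pm\frac12(f(e)-f(e'))$, which are nonzero in $\Z_7$. This is a contradiction.
\end{proof}

\subsection{Parity}

Apply Lemma~\ref{LE: 6 to 7}(1) to the flow of Theorem~\ref{TH: Z6}. It gives at least three disjoint light sets. If there were exactly three, each would have $d=2$, contrary to Lemmas~\ref{LE: 2-cut} and~\ref{LE: digon}. Hence $G$ has four disjoint unbalanced circuits. At most one of them crosses a given cut of size at most three, so one side of the cut spans two of them. With Lemma~\ref{LE: 3-cut} this gives the following.

\begin{observation}\label{OB: small}
If $Y\subseteq V(G)\setminus T$ spans a circuit and $d(Y)\le3$, then $Y$ spans two disjoint unbalanced circuits. In particular, every circuit of $G-T$ has length at least four.
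\end{observation}

The \emph{parity} of a sequence of steps is that of the number of unbalanced circuits it removes. The next lemma is a version for peelings of the parity lemma for shrubberies in \cite{DeVos}.

\begin{lemma}\label{LE: parity}
If the remainder $F$ avoids $T$ and contains an unbalanced theta, then it can be removed by ordinary steps with either parity.
\end{lemma}

\begin{proof}
By induction we may assume that no ordinary step leaves an unbalanced theta. Then $F$ is $2$-connected by Lemma~\ref{LE: step}. Call a circuit $C$ \emph{removable} if (S2) or (S3) applies to it. For such $C$, every unbalanced circuit of $F-V(C)$ is a block. We can remove $C$, then these blocks, and then the balanced rest. Let $\pi(C)$ be the parity obtained. We look for two removable circuits with different values of $\pi$.

\medskip
\textbf{I.} \emph{We may assume that each unbalanced circuit has at least three vertices of degree three in $F$.}

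Suppose $Q$ has only two. It suffices to find a balanced circuit $C$ that uses an arc of $Q$ and has two exposed vertices. For then $C\triangle Q$ is unbalanced, and its removal leaves the same unbalanced circuits as that of $C$.

If $F-V(Q)$ has three exposed vertices, contract $Q$ to $z$ and apply Lemma~\ref{LE: three}. The second outcome gives a step that leaves an unbalanced theta. The first gives $C$, by the right choice of an arc of $Q$. Otherwise, by Lemma~\ref{LE: balanced}, $F$ is a ring of disjoint unbalanced circuits joined by paths. If $Q$ is the only one, then $F$ is a theta and its balanced circuit, of length at least seven, will do. If there are several, follow a longer arc of each; every such arc has an exposed vertex. Should the resulting circuit be unbalanced, change the arc of $Q$ if both its arcs have exposed vertices. If they do not, the longer arc of $Q$ has two, and we change the arc of another circuit. This proves \textbf{I}.

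\medskip
\textbf{II.} \emph{Merging two circuits.}

Let $C$ be removable, let $Q$ be an unbalanced circuit of $F-V(C)$, and let $L$ be the component of $F-V(C)$ containing $Q$. Since $Q$ is a block of $L$, each component of $L-E(Q)$ contains exactly one vertex of $Q$. Label each edge between $L$ and $C$ by the corresponding vertex of $Q$. By \textbf{I} and $2$-connectivity, at least three labels occur. So at least three pairs of such edges are consecutive along $C$ and have different labels.

For any one of these pairs, replace the arc of $C$ between the two edges by a path through $L$. This path can use either arc of $Q$, so the new circuit $C'$ can have either sign. No inner vertex of the discarded arc has a neighbour in $L$. Therefore every circuit of $F-V(C')$ lies in $L$ or avoids $L$.

\medskip
\textbf{III.} \emph{We may assume that $F$ has no two disjoint unbalanced circuits.}

Let $C,Q$ be two such circuits. A further unbalanced circuit of $F-V(C)$ would avoid two of the three disjoint $C$--$Q$ paths given by \textbf{II}, and its removal would leave an unbalanced theta. So $Q$ is the only unbalanced circuit avoiding $C$, and symmetrically $C$ is the only one avoiding $Q$. Thus $\pi(C)$ is even. Merge them into an unbalanced circuit $C'$. Then $F-V(C')$ is balanced, so $\pi(C')$ is odd.

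\medskip
\textbf{IV.} \emph{Some balanced circuit has two exposed vertices.}

By \textbf{III} and Observation~\ref{OB: small}, $F$ has at least four exposed vertices. Let $B$ be a maximal balanced $2$-connected subgraph of $F$, switched to be all-positive. We may assume that it has at most one exposed vertex. Every ear of $B$ is negative, so each component of $F-V(B)$ has exactly two edges to $B$. Since $\df(B)\ge5$, these components and the chords of $B$ number at least two in total.

There are two disjoint ears of $B$ which together contain two exposed vertices. This is clear if two components have exposed vertices. Otherwise one component has three, and Lemma~\ref{LE: three} gives an ear through two of them, since its second outcome would leave an unbalanced theta. Two disjoint paths in $B$ join the two ears into a balanced circuit. This proves \textbf{IV}.

\medskip
By \textbf{III}, $\pi$ is odd on every unbalanced circuit. Let $C$ be as in \textbf{IV}. If $F-V(C)$ is balanced, then $\pi(C)$ is even. Otherwise it has exactly one unbalanced circuit $Q$. Merge $C$ and $Q$ into a balanced circuit $C'$, discarding an arc that avoids the two exposed vertices. Then $C'$ is removable and $F-V(C')$ is balanced, so $\pi(C')$ is even.
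\end{proof}

We are now in a position to prove the main theorem.

\medskip\noindent
{\bf Proof of Theorem~\ref{TH: main}.}
By Lemmas~\ref{LE: 2-cut} and~\ref{LE: digon}, $G-T$ is $2$-connected. It has several unbalanced circuits, so it contains an unbalanced theta. Hence we can choose a minimal set $A\subseteq V(G)\setminus T$ that spans an unbalanced theta and has $d(A)\le4$.

\begin{claim}
$R=V(G)\setminus(T\cup A)$ is a region.
\end{claim}

\begin{proof}
Suppose $Y\subseteq R$ spans a circuit and $d(Y)\le3$. By Lemma~\ref{LE: 3-cut}, $Y^c$ does not span two disjoint unbalanced circuits. As it contains $A$ and $T$, we have $T=\emptyset$. Now $Y^c$ contradicts Observation~\ref{OB: small}.
\end{proof}

Remove the digon, if there is one, and open all maximal poles of $R$. Then remove circuits of length four, which are unbalanced, for as long as this leaves an unbalanced theta. Let $F$ be the remainder. By Lemma~\ref{LE: parity} we can complete the peeling so that its total parity is even. Lemma~\ref{LE: values} gives a balanced nowhere-zero $\Z_6$-flow that respects all guards.

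The only possible $2$-edge-cut consists of the links of the digon, which are even. So Lemma~\ref{LE: 6 to 7}(1) gives six disjoint light sets, each with $d=4$. As in Lemma~\ref{LE: digon}, at most one of them meets $T$. By Lemma~\ref{LE: 3-cut} each of the others is a region, and hence is $2$-connected. None lies in $R$, since all poles of $R$ are settled. One that meets both $A$ and $A^c$ spans two edges of $\delta(A)$, so there are at most two of this kind.

Thus three of the light sets lie in $A$. By the minimality of $A$ they induce circuits $Q_1,Q_2,Q_3$ of length four. Distinct circuits of length four in $G$ are disjoint, for otherwise there would be a balanced circuit of length at most six. All edges leaving $Q_i$ are odd, so $Q_i$ lies in $F$ and each of these edges lies on a circuit of $F$.

\medskip\noindent
{\bf Final step.}
By the choice of $F$, the graph $F-V(Q_1)$ has no unbalanced theta. Hence each of the four edges leaving $Q_2$ either ends on $Q_1$ or enters its own component of $F-V(Q_1)-V(Q_2)$. In the second case that component has an edge to $Q_1$, because the entering edge lies on a circuit. At most one of these components contains $Q_3$. So there are two disjoint $Q_1$--$Q_2$ paths avoiding $Q_3$, and $F-V(Q_3)$ contains an unbalanced theta. This contradicts the choice of $F$ and completes the proof.
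\hfill$\Box$

\medskip
The proof uses that a nonzero multiple of a flow is again a flow, so it does not apply to prescribed boundaries. The exceptional case of \cite{BN} therefore remains open for group connectivity.

\begin{problem}
Let $H$ be a $3$-edge-connected, unbalanced, flow-admissible signed graph. Is every function $V(H)\to\Z_7$ the boundary of a nowhere-zero function $E(H)\to\Z_7$?
\end{problem}

\end{document}
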